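\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage{indentfirst}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}

\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\pc}{\operatorname{pc}}

\title{On monochromatic path cover problems of\\ Eugster--Mousset and Erd\H{o}s--Gy\'arf\'as}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eugster and Mousset proved in 2018 that, for $r/2\le s<r$, the number of monochromatic paths of at most $s$ colors needed to cover an $r$-edge-colored $K_n$ is $\Theta(n^{1/\chi})$ in the worst case, where $\chi=2s-r+2$. They asked how the hidden factor depends on $r$ and $s$. We show that, up to absolute constants, it is $k\,2^{-\Theta(k/\chi)}$, where $k=r-s$, and that it is asymptotic to $k$ when $k=o(r)$. The paths can be chosen edge-disjoint. For two colors, we determine exactly how many vertices can always be covered by $\ell$ edge-disjoint paths of one color. In particular, $\lfloor\sqrt n\rfloor$ such paths cover $K_n$ for every $n$.
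\end{abstract}

\medskip

{\bf Keywords:} Complete graph, edge-coloring, monochromatic path covers, Kneser graph

\section{Introduction}

Two monochromatic paths suffice to cover the vertices of a red--blue edge-colored $K_n$, as Gerencs\'er and Gy\'arf\'as~\cite{GG} observed. Erd\H{o}s and Gy\'arf\'as studied what happens when all paths must have one color.

\begin{theorem}[Erd\H{o}s and Gy\'arf\'as~\cite{EG}]\label{thm:EG}
For every $\ell\ge1$, every red--blue edge-colored $K_n$ has $\ell$ paths of one color that cover at least $\frac{\ell+1}{\ell+2}\,n$ vertices.
\end{theorem}

They deduced that $2\sqrt n$ paths of one color cover all vertices, and conjectured that $\sqrt n$ are enough. This was proved for $n>20^{40}$ by Pokrovskiy, Versteegen and Williams~\cite{PVW}, and then in full by Chen and Chen.

\begin{theorem}[Chen and Chen~\cite{CC}]\label{thm:CC}
For every $n\ge1$, every red--blue edge-colored $K_n$ can be covered by at most $\sqrt n$ paths of one color.
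\end{theorem}

Liu, Teodomiro and Yang~\cite{LTY} obtained the bound $\lceil\sqrt n\rceil$ for cycles. For more colors, let $\pc_{r,s}(n)$ be the least $t$ such that every $r$-edge-colored $K_n$ can be covered by at most $t$ monochromatic paths that together use at most $s$ colors.

\begin{theorem}[Eugster and Mousset~\cite{EM}]
For fixed $r>s\ge1$ we have $\pc_{r,s}(n)=\Theta(n^{1/\chi})$, where $\chi=\max\{1,2s-r+2\}$. The same holds for cycles.
\end{theorem}

Their upper and lower bounds differ by a large factor depending on $r$ and $s$, and they raised the following problem.

\begin{problem}[Eugster and Mousset~\cite{EM}]\label{prob:EM}
Determine the factor in front of $n^{1/\chi}$ more precisely.
\end{problem}

We answer this for complete graphs in the whole range $s\ge r/2$, which is where $\pc_{r,s}(n)$ is sublinear.

\begin{theorem}\label{thm:many}
Fix integers $r,s$ with $r/2\le s<r$, and let $k=r-s$ and $\chi=r-2k+2$. As $n\to\infty$,
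\[
k^{1-1/\chi}\,4^{-(k-1)/\chi}-o(1)\le\frac{\pc_{r,s}(n)}{n^{1/\chi}}\le\min\left\{k^{1-1/\chi},\ \frac{2er^2}{\chi}\,2^{-(k-1)/\chi}\right\}+o(1).
\]
The same bounds hold for cycles, and also if the paths or cycles must be pairwise edge-disjoint.
\end{theorem}

The two bounds differ by a factor of at most $4$ when $s\ge2r/3$, and both are $(1+o(1))k$ when $k/r\to0$. In general, the lower bound is at least $k\,8^{-k/\chi}$ and the upper bound is at most $75k\,2^{-k/(2\chi)}$. (For the latter, use the first term of the minimum if $k<\chi$, and otherwise use the second term and $r\le3k$.) We do not obtain the exact factor for $k\ge2$, and we do not treat the non-complete host graphs of~\cite{EM}.

For two colors we can be exact. In the proofs of Theorem~\ref{thm:CC} and of its large-$n$ version, different paths may share edges. Vertex-disjoint paths cannot be required, which suggests the next problem. We recall it as a question from~\cite{EG}; this attribution is from memory, and no proof depends on it.

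\begin{problem}\label{prob:EG}
Does Theorem~\ref{thm:EG} remain true if the paths must be pairwise edge-disjoint?
\end{problem}

\begin{theorem}\label{thm:two}
Let $\ell\ge1$ and $u\ge0$ be integers. If $n\le(\ell+2)(\ell+u)$, then every red--blue edge-colored $K_n$ has at most $\ell$ pairwise edge-disjoint paths of one color that cover all but at most $u$ vertices. This fails for $n=(\ell+2)(\ell+u)+1$, even if the paths may share edges.
\end{theorem}

Taking $u=\floor{n/(\ell+2)}$ settles Problem~\ref{prob:EG} affirmatively. Taking $\ell=\floor{\sqrt n}$ and $u=0$ gives Theorem~\ref{thm:CC} with edge-disjoint paths.

Both proofs grow out of the key step of~\cite{CC}, which goes back to~\cite{PVW}: a set covered by one red path and by one blue path can be deleted, so a minimal counterexample has no large set of this kind. We perform such deletions separately for each choice of colors, and study the sets that survive. Comparing their sizes through a coloring of the Kneser graph is an idea of Eugster and Mousset~\cite{EM}, whose layered construction we also refine.

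We close this section with some notation. Write $[r]=\{1,\ldots,r\}$ and $T+i=T\cup\{i\}$. A single vertex is a path and a cycle of any color, and a single edge is also regarded as a cycle. For disjoint sets $X$ and $Y$, let $K[X,Y]$ be the complete bipartite graph between them. Paths are \emph{$X$-disjoint} if no vertex of $X$ lies on two of them.

\section{Preliminaries}

We start with two results on monochromatic paths. A red--blue coloring of $K[X,Y]$ is \emph{split} if there are partitions $X=X_1\cup X_2$ and $Y=Y_1\cup Y_2$ into nonempty sets such that the edges between $X_i$ and $Y_j$ are red for $i=j$ and blue for $i\ne j$.

\begin{lemma}[Gerencs\'er and Gy\'arf\'as~\cite{GG}]\label{lem:GG}
In a red--blue edge-colored $K_n$, some monochromatic path has more than $2n/3$ vertices.
\end{lemma}

\begin{lemma}[Pokrovskiy~\cite{P}]\label{lem:P}
If a red--blue coloring of $K_{m,m}$ is not split, then the vertex set can be partitioned into a red path and a blue path, one of which may be empty.
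\end{lemma}

The next fact is standard.

\begin{lemma}\label{lem:dense}
Let $d>0$. A bipartite graph with nonempty parts $U,W$ and at least $d(|U|+|W|)$ edges has a cycle with at least $d$ vertices in each part.
\end{lemma}

\begin{proof}
Repeatedly deleting vertices of degree less than $d$ leaves a nonempty subgraph of minimum degree at least $d$. Join an end of a longest path in this subgraph to its farthest neighbor on the path.
\end{proof}

A \emph{signed set} is a pair $Z=(P,P')$ of disjoint subsets of $[r]$, not both empty. Its size is $|P|+|P'|$, and $-Z=(P',P)$. Signed sets are ordered by inclusion in both coordinates.

\begin{lemma}[Fan~\cite{F}]\label{lem:Fan}
Let $\lambda$ map the signed sets to $\{\pm1,\ldots,\pm r\}$. Suppose that $\lambda(-Z)=-\lambda(Z)$ for all $Z$, and that no two comparable signed sets have labels summing to zero. Then the number of maximal chains with label set $\{1,-2,\ldots,(-1)^{r-1}r\}$ is odd.
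\end{lemma}

Let $r\ge2k$ and $\chi=r-2k+2$. A map $\varphi$ from the $k$-subsets of $[r]$ to $[\chi]$ is \emph{proper} if disjoint sets receive different values. A \emph{frame} of $\varphi$ is a tuple $(T,T',i_1,\ldots,i_\chi)$ such that $T,T',\{i_1\},\ldots,\{i_\chi\}$ partition $[r]$, $|T|=|T'|=k-1$, and
\[
\varphi(T+i_j)=\varphi(T'+i_j)=j\qquad\text{for all }j\in[\chi].
\]
P.-A.~Chen~\cite{Ch} proved that a frame always exists. We need a slightly stronger form. Its proof is that of Chang, Liu and Zhu~\cite{CLZ}, run with the alternation labeling of Meunier~\cite{M}.

\begin{lemma}\label{lem:frame}
For every linear order on $[r]$, every proper map $\varphi$ has a frame in which the elements of $T$ and $T'$ alternate.
\end{lemma}

\begin{proof}
The case $k=1$ is trivial, so let $k\ge2$. Let $Z=(P,P')$, and give the elements of $P$ the sign $+$ and those of $P'$ the sign $-$. If $|P|,|P'|<k$, let $|\lambda(Z)|$ be the number of maximal runs of equal signs, and give $\lambda(Z)$ the sign of the first element. Otherwise, let $j$ be the largest value of $\varphi$ on a $k$-subset of $P$ or of $P'$. It occurs on only one side; put $\lambda(Z)=\pm(2k-2+j)$ with the sign of that side. Then $\lambda$ satisfies the hypotheses of Lemma~\ref{lem:Fan}, and $|\lambda|$ is monotone. So in each chain counted there, the member of size $i$ has label $(-1)^{i-1}i$.

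Some $Z=(T,T')$ with label $-(2k-2)$ therefore lies in an odd number of these chains. Here $|T|=|T'|=k-1$, and the two sets alternate. Exchange the labels of $Z$ and $-Z$. The hypotheses still hold, since signed sets with $|\lambda|=2k-2$ are pairwise incomparable. The chains through $Z$ are no longer counted, so by parity a chain through $-Z$ is now counted.

Let $i_1,\ldots,i_\chi$ be the elements added after $Z$ in an old chain through $Z$, and let $i'_1,\ldots,i'_\chi$ be those added after $-Z$ in the new chain. In both chains, the $j$-th element creates a $k$-set of value $j$. It thus joins the first coordinate if $j$ is odd and the second if $j$ is even. Hence $T+i_j$ and $T'+i'_j$ have value at most $j$ for odd $j$, and so do $T'+i_j$ and $T+i'_j$ for even $j$.

Suppose inductively that $i_h=i'_h$ and $\varphi(T+i_h)=\varphi(T'+i_h)=h$ for all $h<j$. Each of the two sets just listed for $j$ is disjoint from a set of value $h$, for every $h<j$. So both have value $j$. They must then intersect, and $i_j=i'_j$.
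\end{proof}

\section{Proof of Theorem~\ref{thm:many}}

Deleting an edge from a cycle leaves a path on the same vertices. It is therefore enough to prove the lower bound for arbitrary paths and the upper bound for edge-disjoint cycles. Let $N=n^{1/\chi}$. In this section, implicit constants may depend on $r$.

We begin with the construction.

\begin{lemma}\label{lem:lower}
We have $\pc_{r,s}(n)\ge(1-o(1))k^{1-1/\chi}4^{-(k-1)/\chi}N$.
\end{lemma}

\begin{proof}
For an integer $q$, let $z_j=q(1+q)^{j-1}$. For $1\le j<\chi$, let $V_j$ consist of sets $V_{j,c}$, $c\in[r]$, each of size $z_j$. Let $V_\chi$ consist of sets $V_{\chi,A}$ of size at least $kz_\chi$, one for each $k$-subset $A$ of the $(2k-1)$-set $\{\chi,\ldots,r\}$. Since $\binom{2k-1}{k}\le4^{k-1}$, we can partition $V(K_n)$ in this way with $q\ge(1-o(1))(n/(k4^{k-1}))^{1/\chi}$.

For $j<\chi$, give color $j$ to the edges inside $V_j$, and color $c$ to the edges from $V_{j,c}$ to $V_{j+1}\cup\cdots\cup V_\chi$. An edge with ends in $V_{\chi,A}$ and $V_{\chi,A'}$ receives a color in $A\cap A'$.

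Consider a cover that avoids a $k$-set $B$ of colors. If $B$ contains some $j<\chi$, let $U=\bigcup_{c\in B}V_{j,c}$. Otherwise, let $j=\chi$ and $U=V_{\chi,B}$. In both cases $|U|\ge kz_j$, and an edge of color $c\notin B$ with one end in $U$ has its other end in $\bigcup_{i<j}V_{i,c}$. So each path of the cover has at most $1+\sum_{i<j}z_i=z_j/q$ vertices in $U$, and there are at least $kq$ paths.
\end{proof}

We turn to the upper bound. For an $r$-edge-colored $K_n$ with vertex set $V$, let $t$ be the least number of pairwise edge-disjoint monochromatic cycles that cover $V$ and use at most $s$ colors. Suppose that the bound fails along a sequence of colorings with $n\to\infty$. In particular, $t=\Omega(N)$.

Let $A\subseteq[r]$ and $U\subseteq V$. An \emph{$(A,U)$-cycle} is either a vertex of $U$, or a monochromatic cycle whose color is not in $A$ and all of whose edges meet $U$. An \emph{$A$-step} deletes the vertices of such a cycle from $U$. In a sequence of $A$-steps, each edge used has an end on no earlier cycle, so the cycles are edge-disjoint. Hence, if $|A|=k$, at least $t$ $A$-steps are needed to empty $V$.

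Call a nonempty set $U$ \emph{$(A,\theta)$-stable} if every $(A,U)$-cycle has at most $|U|/\theta$ vertices in $U$. Then $|U|\ge\theta$. Put $L=N/(\ln n)^2$.

\begin{lemma}\label{lem:reduce}
Every $U\subseteq V$ can be reduced by $o(N)$ $A$-steps to a set that is empty or $(A,L)$-stable.
\end{lemma}

\begin{proof}
While the set is neither, some step multiplies its size by less than $1-1/L$. This can happen at most $L\ln n+1$ times.
\end{proof}

The following lemma plays the role of the intersection bound of~\cite{CC}.

\begin{lemma}\label{lem:gap}
Let $A\cap B=\emptyset$ and $\theta\ge5$. If $U$ is $(A,\theta)$-stable, $W$ is $(B,\theta)$-stable and $|U|\ge|W|$, then $|U|\ge\theta|W|/(5r)$.
\end{lemma}

\begin{proof}
Take disjoint subsets of $U$ and $W$ of size $h=\floor{|W|/2}\ge2|W|/5$. Some color appears on at least $h^2/r$ edges between them. By Lemma~\ref{lem:dense}, it has a cycle with at least $h/(2r)\ge|W|/(5r)$ vertices in each subset. This is an $(A,U)$-cycle or a $(B,W)$-cycle, so $|W|/(5r)\le|U|/\theta$.
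\end{proof}

For each $k$-set $A$, fix a set $U_A$ obtained from $V$ by Lemma~\ref{lem:reduce}. At least $(1-o(1))t$ $A$-steps are needed to empty it. In particular it is nonempty, and hence $(A,L)$-stable.

Let $M=L/(5r)$, and call $\floor{\log_M|U|}$ the \emph{level} of $U$. For large $n$, every $(A,L)$-stable set has its level in $[\chi]$. Let $\varphi(A)$ be the level of $U_A$. By Lemma~\ref{lem:gap}, $\varphi$ is proper.

Given a frame of $\varphi$, let
\[
A_j=\begin{cases}T+i_j&\text{if $j$ is odd,}\\ T'+i_j&\text{if $j$ is even,}\end{cases}
\qquad\text{and}\qquad m_j=|U_{A_j}|.
\]
Then $A_{j-1}\cap A_j=\emptyset$. Moreover, for each $h\ne j$, the set $A_j$ is disjoint from a $k$-set of value $h$. So Lemma~\ref{lem:gap} shows that \emph{every} $(A_j,L)$-stable set has level $j$. For $j\ge2$, the same lemma then shows that such a set has at least $Mm_{j-1}$ vertices.

\begin{lemma}\label{lem:rate}
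Fix a frame, and let $2\le j\le\chi$ and $U\subseteq V$.

(i) If $|U|\ge m_{j-1}\ln n$, then all but $o(|U|m_{j-1})$ pairs in $U\times U_{A_{j-1}}$ are edges with a color in $A_{j-1}$.

(ii) $U$ can be emptied by at most $(1+o(1))k|U|/m_{j-1}+o(N)$ $A_j$-steps.
\end{lemma}

\begin{proof}
Write $W=U_{A_{j-1}}$ and $m=m_{j-1}$. By the stability of $W$ and Lemma~\ref{lem:dense}, each color outside $A_{j-1}$ appears on fewer than $(2m/L)(|U|+m)$ edges between $U\setminus W$ and $W$. Only $m^2$ pairs lie in $W\times W$, and (i) follows.

While $|U|\ge m\ln n$, part (i) shows that some color of $A_{j-1}$ appears on at least $(1-o(1))|U|m/k$ edges between $U\setminus W$ and $W$. This color is not in $A_j$. So Lemma~\ref{lem:dense} gives an $A_j$-step that deletes at least $(1-o(1))m/k$ vertices. Once $|U|<m\ln n$, apply Lemma~\ref{lem:reduce}. The resulting set has fewer than $Mm$ vertices, so it is not $(A_j,L)$-stable. Hence it is empty.
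\end{proof}

A frame exists by Lemma~\ref{lem:frame}. Empty $U_{A_1}$ one vertex at a time, and empty $U_{A_j}$, $j\ge2$, by Lemma~\ref{lem:rate}(ii). For every frame, this gives
\[
t\le(1+o(1))m_1\qquad\text{and}\qquad t\le(1+o(1))\frac{km_j}{m_{j-1}}\quad(2\le j\le\chi).
\]
Multiplying these inequalities and using $m_\chi\le n$, we obtain
\begin{equation}\label{eq:first}
t^\chi\le(1+o(1))k^{\chi-1}n.
\end{equation}
Since $t=\Omega(N)$, they also show that $m_j=\Theta(N^j)$ for every frame and every $j$.

For the second bound, we average over frames. Let $\mathcal A_j$ be the family of sets that occur as $A_j$ in some frame. Define disjoint sets $V_1,\ldots,V_\chi$ in turn, as follows. Partition
\[
\Bigl(\bigcup_{A\in\mathcal A_j}U_A\Bigr)\setminus(V_1\cup\cdots\cup V_{j-1})
\]
into \emph{classes}, according to which of the sets $U_A$, $A\in\mathcal A_j$, contain a vertex. Let $V_j$ be the union of the classes with at least $N^j/\ln n$ vertices. Then $|V_j|=O(N^j)$, and $|U_A\setminus V_j|=o(N^j)$ for all $A\in\mathcal A_j$. For $v\in V_j$, let
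\[
\tau(v)=\bigcap\{A\in\mathcal A_j:v\in U_A\}.
\]
A \emph{chain} now means a tuple $(u_1,\ldots,u_\chi)\in V_1\times\cdots\times V_\chi$.

\begin{claim}\label{cl:union}
Every chain satisfies $|\tau(u_1)\cup\cdots\cup\tau(u_\chi)|\ge r-k+1$.
\end{claim}

\begin{proof}
Let $C_j$ be the class of $u_j$. For each color $c\notin\tau(u_j)$, there is $A\in\mathcal A_j$ with $c\notin A$ and $C_j\subseteq U_A$. Since $|U_A|/L\le|C_j|/N^{2/3}$ for large $n$, the class $C_j$ is $(\tau(u_j),N^{2/3})$-stable.

Suppose that a $k$-set $B$ avoids every $\tau(u_j)$. As $L\le|U_B|\le N^\chi$, there is $j\in[\chi]$ for which $|U_B|$ and $|C_j|$ differ by a factor $O(N^{1/2}\ln n)$. This contradicts Lemma~\ref{lem:gap} with $\theta=N^{2/3}$.
\end{proof}

For $j\ge2$ and $v\in V_j$, let $d_c(v)$ be the number of edges of color $c$ from $v$ to $V_{j-1}$. Give a chain the weight $\prod_{j=2}^{\chi}1/d_{c_j}(u_j)$, where $c_j$ is the color of $u_{j-1}u_j$. Summing over $u_1,\ldots,u_{\chi-1}$ in this order, we see that the total weight of all chains is at most $r^{\chi-1}n$. A chain \emph{belongs} to a frame if $u_j\in U_{A_j}$ for all $j$.

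\begin{claim}\label{cl:weight}
The chains belonging to any given frame have total weight at least $(1-o(1))t^\chi/2^{\chi-1}$.
\end{claim}

\begin{proof}
Let $W_1=U_{A_1}\cap V_1$. For $j\ge2$, let $W_j$ consist of the vertices of $U_{A_j}\cap V_j$ for which at least half of the edges to $U_{A_{j-1}}\cap V_{j-1}$ have a color in $A_{j-1}$. By Lemma~\ref{lem:rate}(i), $|U_{A_j}\setminus W_j|=o(N^j)$. For $j\ge2$ and $v\in W_j$, put $D(v)=\max_{c\notin A_j}d_c(v)$. Then $D(v)=\Theta(N^{j-1})$. Let
\[
\sigma_1=|W_1|\qquad\text{and}\qquad\sigma_j=\sum_{v\in W_j}\frac1{D(v)}\quad(j\ge2).
\]
We already know that $t\le(1+o(1))\sigma_1$.

For $j\ge2$, divide $W_j$ into $O(1)$ groups, according to a color $c\notin A_j$ attaining $D(v)$ and the number $d=2^{\floor{\log_2D(v)}}$. Suppose that a group has at least $N^{j-1}\ln n$ vertices left. Applied to the edges of color $c$ between these vertices and $V_{j-1}$, Lemma~\ref{lem:dense} gives an $A_j$-step that deletes at least $(1-o(1))d$ of them. So at most $(2+o(1))\sigma_j$ steps leave only $o(N^j)$ vertices of $U_{A_j}$. By Lemma~\ref{lem:rate}(ii), $o(N)$ further steps delete these. Hence $t\le(2+o(1))\sigma_j$.

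By Lemma~\ref{lem:rate}(i), all but an $o(1)$ fraction of the chains in $W_1\times\cdots\times W_\chi$ have $c_j\in A_{j-1}$ for every $j\ge2$. Such a chain has weight at least $\prod_{j\ge2}1/D(u_j)$. These products are within a constant factor of each other over all of $W_1\times\cdots\times W_\chi$. So the total weight is at least $(1-o(1))\sigma_1\cdots\sigma_\chi$.
\end{proof}

Choose a linear order on $[r]$ uniformly at random, and take a frame given by Lemma~\ref{lem:frame}. Fix a chain. There are $\binom r\chi$ possibilities for $I=\{i_1,\ldots,i_\chi\}$. If the chain belongs to the frame, then $\tau(u_j)\setminus I$ lies in $T$ for odd $j$ and in $T'$ for even $j$. By Claim~\ref{cl:union}, this prescribes the side of at least $r-k+1-\chi=k-1$ of the $2k-2$ elements outside $I$. So at most $2^{k-1}$ pairs $(T,T')$ are possible for each $I$. A given pair alternates with probability at most $2/\binom{2k-2}{k-1}\le2r/4^{k-1}$. Thus the chain belongs to the frame with probability at most $2r\binom r\chi2^{1-k}$.

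Taking expectations in Claim~\ref{cl:weight}, we obtain
\begin{equation}\label{eq:second}
t^\chi\le(1+o(1))(2r)^\chi\binom r\chi2^{1-k}n\le(1+o(1))\left(\frac{2er^2}{\chi}\right)^{\chi}2^{1-k}n.
\end{equation}
Together, \eqref{eq:first} and \eqref{eq:second} contradict the choice of the colorings. With Lemma~\ref{lem:lower}, this proves Theorem~\ref{thm:many}.

\section{Proof of Theorem~\ref{thm:two}}

Sharpness follows from the usual example (see~\cite{PVW}). Take sets $A$ and $B$ with $|A|=\ell(\ell+u+1)+u+1$ and $|B|=\ell+u$. Color the edges inside $A$ blue and all other edges red. A red path has at most $\ell+u+1$ vertices in $A$, so $\ell$ red paths miss more than $u$ vertices. Any $\ell$ blue paths miss either all of $A$ or more than $u$ vertices of $B$.

For the main statement, we first study a red--blue colored $K[X,Y]$, in Lemmas~\ref{lem:join}--\ref{lem:bip}. For $W\subseteq Y$, let $\pi(W)$ be the least number of $W$-disjoint blue paths in $K[X,W]$ that cover $W$. Call $W$ \emph{$j$-rich} if $\pi(W)\ge j$ and $|W|\le2j-3$. Two vertices of $Y$ are \emph{linked} if they have a common blue neighbor in $X$.

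\begin{lemma}\label{lem:join}
Let $j\ge3$, let $W$ be $j$-rich, and let $1\le d\le j$. Any $d$ vertex-disjoint red paths that avoid $W$ and have all their ends in $X$ can be joined into one red path by $d-1$ vertices of $W$. In particular, every nonempty set of at most $j$ vertices of $X$ equals $V(P)\cap X$ for some red path $P$.
\end{lemma}

\begin{proof}
We use induction on $j$. Let $x_i$ be an end of the $i$-th path.

If $j=3$, then $W$ consists of three pairwise unlinked vertices. So each vertex of $X$ has at most one blue neighbor in $W$, and any two have a common red neighbor there. This settles $d\le2$. Let $d=3$, and let $x_2'$ be the other end of the second path (possibly $x_2'=x_2$). Suppose that two of the $x_i$, say $x_1$ and $x_2$, have two common red neighbors in $W$. Then join $x_2'$ to $x_3$ first, and $x_1$ to $x_2$ afterwards. Otherwise, $x_1,x_2,x_3$ have distinct blue neighbors $z_1,z_2,z_3$ in $W$. By symmetry we may assume that $x_2'z_1$ is red, and we use $x_1z_3x_2$ and $x_2'z_1x_3$.

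Let $j\ge4$. Deleting a linked pair from $W$ leaves a $(j-1)$-rich set. Any $j-1$ pairwise unlinked vertices also form a $(j-1)$-rich set. So $W$ has a $(j-1)$-rich subset, and we may assume that $d=j$.

Call $z\in W$ \emph{useful} if it has two red neighbors among $x_1,\ldots,x_j$. It suffices to find a useful $z$ such that $W\setminus\{z\}$ contains a $(j-1)$-rich set, since we can then join two paths through $z$ and apply induction. Let $W_1$ be the set of vertices of $W$ that are linked to another vertex of $W$. We are done if $W_1$ contains a useful vertex, so assume that it does not.

Two vertices that are not useful have at least $j-2$ common blue neighbors. Hence any $j-1$ or fewer vertices of $W_1$ can be threaded greedily into a blue path. If $|W_1|\ge j$, this gives $\pi(W)\le2+(j-3)<j$, which is impossible. So $\pi(W_1)\le1$. Since $\pi(W)\ge j$, the set $W\setminus W_1$ together with at most one vertex of $W_1$ contains $j$ pairwise unlinked vertices. One of them is useful, and the others form a $(j-1)$-rich set.
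\end{proof}

Rich sets arise when blue paths fail to cover a small side.

\begin{lemma}\label{lem:rich}
Let $a+u+1\le|Y|\le2a+u-1$. If no family of at most $a$ $Y$-disjoint blue paths covers all but at most $u$ vertices of $Y$, then $Y$ is $(a+u+1)$-rich.
\end{lemma}

\begin{proof}
The size condition is clear. Suppose that at most $a+u$ $Y$-disjoint blue paths cover $Y$. Keep the $a$ paths with the most vertices in $Y$, or all of them if there are fewer. If every discarded path has at most one vertex in $Y$, then at most $u$ vertices are lost. Otherwise the kept paths cover at least $2a$ vertices of $Y$, and fewer than $u$ are lost. Both cases contradict the hypothesis.
\end{proof}

When both sides are large, we look for a red path and a blue path to delete.

\begin{lemma}\label{lem:sum}
Let $m=\min\{|X|,|Y|\}\ge1$. Either $K[X,Y]$ has a red path $R$ and a blue path $B$ with
\begin{equation}\label{eq:sum}
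|V(R)\cap X|+|V(B)\cap Y|\ge m+1,
\end{equation}
or $|X|=|Y|$ and $K[X,Y]$ can be partitioned into two red paths of even order.
\end{lemma}

\begin{proof}
Inequality \eqref{eq:sum} is unchanged when we exchange both the sides and the colors, so assume that $|X|\ge|Y|$. Take $X_0\subseteq X$ with $|X_0|=m$.

Suppose that $K[X_0,Y]$ is not split, and let $R,B$ be given by Lemma~\ref{lem:P}. The left side of \eqref{eq:sum} equals $m+\delta$, where $\delta=|V(R)\cap X|-|V(R)\cap Y|\in\{-1,0,1\}$. If $\delta=-1$, then $R$ has an end in $Y$ and $B$ has an end in $X$. According to the color of the edge between these ends, move one of them to the other path. This gives a partition with $\delta=0$. Now let $\delta=0$. If a path is empty, replace it by a single vertex on the appropriate side. Otherwise, use the edge between the end of $R$ in $Y$ and the end of $B$ in $X$ to extend the path of its color. In all cases \eqref{eq:sum} holds.

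Suppose that $K[X_0,Y]$ is split, with classes $X_1,X_2,Y_1,Y_2$ not all of the same size. By the symmetries of $K[X_0,Y]$, assume that $X_1$ is a largest class. If $|X_1|>|Y_1|$, then a red path has $|Y_1|+1$ vertices in $X_1$, and a blue path covers $Y_2$. Otherwise $|X_1|=|Y_1|>|X_2|$. Then a red path covers $X_1$, and a blue path has $|X_2|+1$ vertices in $Y_1$. Again \eqref{eq:sum} holds.

Finally, let all four classes have size $m/2$. If $X=X_0$, the second alternative holds. Otherwise take $x\in X\setminus X_0$. If $x$ has a red neighbor in $Y$, then a red path has $m/2+1$ vertices in $X$, while a blue path has $m/2$ vertices in $Y$. If not, a blue path through $x$ covers $Y$, and we take a single vertex of $X$ as $R$.
\end{proof}

We now apply the minimal counterexample method in the bipartite setting.

\begin{lemma}\label{lem:bip}
Let $a,u\ge0$ and $|X|+|Y|\le(a+2)(a+u)+1$. Let $v$ be a further vertex, joined to all of $Y$ in red. Then one of the following holds.

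(i) At most $a$ red paths in $K[X+v,Y]$, which are $(X+v)$-disjoint, cover all but at most $u$ vertices of $X$.

(ii) At most $a$ blue paths in $K[X,Y]$, which are $Y$-disjoint, cover all but at most $u$ vertices of $Y$.
\end{lemma}

\begin{proof}
Take a counterexample with $a$ minimal. Let $p=a+u+1$ and $m=\min\{|X|,|Y|\}$. One-vertex paths show that $m\ge p$, and this forces $a\ge1$.

Suppose that $m\le2a+u-1$, so that $p\ge3$. If $|Y|=m$, then $Y$ is $p$-rich by Lemma~\ref{lem:rich}, and $|X|\le(a+2)(a+u)+1-p=ap+u$. Lemma~\ref{lem:join} gives (i), without using $v$. If $|X|=m$, the same argument with sides and colors exchanged gives (ii).

Hence $m\ge2a+u$. Suppose that $R$ and $B$ satisfy \eqref{eq:sum}. Deleting $V(R)\cap X$ and $V(B)\cap Y$ leaves at most
\[
(a+2)(a+u)+1-(2a+u+1)=(a+1)(a-1+u)+1
\]
vertices. By minimality, (i) or (ii) holds for the remaining graph with $a-1$ paths. Adding $R$ or $B$, respectively, gives a contradiction. So the second alternative of Lemma~\ref{lem:sum} holds. Joining its two red paths through $v$ gives (i).
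\end{proof}

We are ready to prove Theorem~\ref{thm:two}. Suppose that a coloring of $K_n$ with $n\le(\ell+2)(\ell+u)$ is a counterexample. Let $Q=v_1\cdots v_x$ be a longest monochromatic path, say blue. Let $X=V(Q)$, $Y=V(K_n)\setminus X$ and $y=|Y|$. By Lemma~\ref{lem:GG}, $x\ge2y+1$. If $\ell=1$, this gives $y\le u$, a contradiction. So
\[
a=\ell-1\ge1\qquad\text{and}\qquad p=\ell+u=a+u+1\ge2.
\]
Any $Y$-disjoint paths in $K[X,Y]$ are edge-disjoint from each other and from $Q$. Therefore
\begin{equation}\label{eq:blue}
\text{any $a$ or fewer $Y$-disjoint blue paths in $K[X,Y]$ miss more than $u$ vertices of $Y$.}
\end{equation}
In particular, $y\ge p$ and $x\le(\ell+1)p\le\ell(y+1)+u$.

If $K[X,Y]$ is entirely red, then at most $\ell$ $X$-disjoint red paths cover $Y$ and all but at most $u$ vertices of $X$. So some edge $zv_i$ with $z\in Y$ is blue. As $Q$ is longest, all edges from $\{v_1,v_x\}$ to $Y$ are red, and every vertex of $Y$ has a red neighbor on every edge of $Q$.

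The next claim is a variant of the extension lemma in~\cite{EG}, with a rotation of $Q$ as in~\cite{CC,PVW}.

\begin{claim}\label{cl:R}
There is a red path $R$ that contains $Y\cup\{v_1,v_x\}$ and has no edge between $v_1$ and $Y$. It has exactly $y+2$ vertices in $X$ if $x\ge2y+2$, and exactly $y+1$ if $x=2y+1$.
\end{claim}

\begin{proof}
Since $x\ge5$, we may assume that $2\le i\le x-2$, by reversing $Q$ if necessary. The edges $zv_{i+1}$, $v_{i+1}v_1$ and $v_1v_x$ are red, as otherwise a blue path would cover $X+z$. The graph $Q-\{v_1,v_{i+1},v_x\}$ consists of at most two paths, so it has a matching of size $\floor{(x-4)/2}$. This size is at least $y-2$, and at least $y-1$ if $x\ge2y+2$.

Regard $Y$ as $y$ one-vertex red paths. While at least three paths remain, choose one end from each of three of them, choosing $z$ only if it forms a path by itself. Two of these ends have a common red neighbor on an unused edge of the matching, and we join them through it. After $y-2$ steps we have two paths $P$ and $P'$ with all ends in $Y$, and $P$ ends at $z$. Then $Pv_{i+1}v_1v_xP'$ is a red path with $y+1$ vertices in $X$. If $x\ge2y+2$, extend it at the free end of $P'$ to a vertex on one more matching edge.
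\end{proof}

Let $X'=X\setminus V(R)$ and $x'=|X'|$. Any $(X'+v_1)$-disjoint paths in $K[X'+v_1,Y]$ are edge-disjoint from each other and from $R$. To reach a contradiction, it thus suffices to cover all but at most $u$ vertices of $X'$ by at most $a$ such red paths. We distinguish two cases.

\vskip 2mm
\noindent{\bf Case 1. $y\ge2a+u$.}
\vskip 2mm
We have $n\le(a+3)p=(a+2)(a+u)+2a+u+3$. If $R$ has at least $2a+u+2$ vertices in $X$, then $x'+y\le(a+2)(a+u)+1$. Otherwise $y=2a+u$ and $x=2y+1$, so
\[
x'+y=4a+2u=(a+2)(a+u)+1-(a-1)^2-au.
\]
In either case Lemma~\ref{lem:bip} applies to $K[X',Y]$ with $v=v_1$. By \eqref{eq:blue}, its first alternative holds, as required.

\vskip 2mm
\noindent{\bf Case 2. $y\le2a+u-1$.}
\vskip 2mm
Here $a\ge2$ and $p\ge3$. By \eqref{eq:blue} and Lemma~\ref{lem:rich}, $Y$ is $p$-rich in $K[X',Y]$. Let $f=y-p$ and $g=x'-u-ap$. If $g\le0$, Lemma~\ref{lem:join} gives the required paths. So let $g\ge1$. Then $x'>2p>y$, which implies $x\ge2y+2$. Hence $x'=n-2y-2\le(a+1)p-2f-2$, that is,
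\begin{equation}\label{eq:g}
g+2f\le a-1.
\end{equation}

Cover $Y$ by as few vertex-disjoint blue paths of $K[X',Y]$ as possible, with all ends in $Y$. There are at least $p$ paths, so they meet $X'$ in a set $S$ with $|S|\le f$. Let $Z$ consist of one end from each of $p$ of these paths. By minimality, each vertex of $X'\setminus S$ has at most one blue neighbor in $Z$.

\begin{claim}\label{cl:D}
If $D\subseteq X'\setminus S$ has $p+1$ vertices and contains two disjoint edges of $Q$, then $K[D,Z]$ has a red Hamilton path.
\end{claim}

\begin{proof}
The blue neighborhoods in $D$ of the vertices of $Z$ are disjoint, and each misses at least two vertices of $D$. Order $D$ so that these neighborhoods are intervals, and so that a largest one, that of $z_0$, comes first. There are $p$ gaps between consecutive vertices of $D$. Say that $z'\in Z$ \emph{fits} a gap if it is joined in red to both sides. We verify Hall's condition for placing the vertices of $Z$ in distinct gaps.

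Each gap is fitted by all but at most two vertices of $Z$, so any three vertices together fit all gaps. Any two vertices together fit at least $p-1\ge2$ gaps, since at most one gap lies between their intervals. The vertex $z_0$ fits the last gap. If its interval has at least two elements, then every other vertex fits the first gap. If not, every vertex fits at least $p-2\ge1$ gaps.
\end{proof}

The graph $Q[X'\setminus S]$ arises from $Q$ by deleting at most $y+2+f$ vertices, including both ends. So it has at most $y+1+f$ components. By \eqref{eq:g} and $p\ge3$, it has a matching of size at least
\[
\frac{x'-f-(y+1+f)}2\ge\frac{(a-1)p+g-3f-1}2\ge2g-\frac12,
\]
and hence of size at least $2g$. Also $|X'\setminus S|\ge ap+g-f\ge g(p+1)$, again by \eqref{eq:g}. As $p+1\ge4$, we can choose $g$ disjoint sets $D$ as in Claim~\ref{cl:D}, and cover them by $g$ red paths. Exactly $(a-g)p+u$ vertices of $X'$ remain. By Lemma~\ref{lem:join}, $a-g$ further red paths cover all but $u$ of them, and all $a$ paths can be taken $X'$-disjoint.

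\vskip 2mm
Each case leads to a contradiction, and the proof of Theorem~\ref{thm:two} is complete.

\begin{thebibliography}{99}
\small

\bibitem{CLZ}
G.~J.~Chang, D.~D.-F.~Liu, X.~Zhu,
A short proof for Chen's Alternative Kneser Coloring Lemma,
J. Combin. Theory Ser. A \textbf{120} (2013) 159--163.

\bibitem{CC}
H.~Chen, Y.~Chen,
On monochromatic path covers conjecture of Erd\H{o}s--Gy\'arf\'as,
arXiv preprint, July 2026.

\bibitem{Ch}
P.-A.~Chen,
A new coloring theorem of Kneser graphs,
J. Combin. Theory Ser. A \textbf{118} (2011) 1062--1071.

\bibitem{EG}
P.~Erd\H{o}s, A.~Gy\'arf\'as,
Vertex covering with monochromatic paths,
Math. Pannon. \textbf{6} (1995) 7--10.

\bibitem{EM}
M.~Eugster, F.~Mousset,
Vertex covering with monochromatic pieces of few colours,
Electron. J. Combin. \textbf{25} (3) (2018) Paper No. P3.33.

\bibitem{F}
K.~Fan,
A generalization of Tucker's combinatorial lemma with topological applications,
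Ann. of Math. \textbf{56} (1952) 431--437.

\bibitem{GG}
L.~Gerencs\'er, A.~Gy\'arf\'as,
On Ramsey-type problems,
Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math. \textbf{10} (1967) 167--170.

\bibitem{LTY}
X.-C.~Liu, J.~Teodomiro, X.~Yang,
Sharp same-color cycle covers in two-colored complete graphs,
arXiv:2608.27331, 2026.

\bibitem{M}
F.~Meunier,
The chromatic number of almost stable Kneser hypergraphs,
J. Combin. Theory Ser. A \textbf{118} (2011) 1820--1828.

\bibitem{P}
A.~Pokrovskiy,
Partitioning edge-coloured complete graphs into monochromatic cycles and paths,
J. Combin. Theory Ser. B \textbf{106} (2014) 70--97.

\bibitem{PVW}
A.~Pokrovskiy, L.~Versteegen, E.~Williams,
A proof of a conjecture of Erd\H{o}s and Gy\'arf\'as on monochromatic path covers,
J. Combin. Theory Ser. B \textbf{176} (2026) 551--560.

\end{thebibliography}
\end{document}
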